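# Theory of the mixed phase in three-dimensional chiral symmetry classes: Absence of quasilocalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disordered systems with chiral symmetry carry a weak topological index $\nu$ that can vary continuously, like the flux density of a type-II superconductor. Simulations and a dual sigma-model theory have suggested that, in three dimensions, part of this mixed phase is quasi-localized: conducting along the topological direction and exponentially localized across it. We prove that exponential decay of the mean transverse conductance is incompatible with a continuously varying index. The proof covers the nodal-line lattice model with independent on-site disorder of any strength, in all three chiral classes. A non-integer index forces the transverse decay length to grow with the sample size $L$ at least as $L^{1/16}/\ln L$, outside a set of longitudinal hoppings of vanishing measure. This happens even for arbitrarily weakly coupled chains. For the continuum nodal-line model we obtain the transverse conductivity exactly, $\sigma_\perp=2(t_\perp/t_\parallel)\,\nu\,e^2/h$. Conduction along and across the topological direction then sets in at one and the same transition.

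## I. Introduction

Topology can forbid Anderson localization, and it can do so differently in different directions. The chiral classes AIII, BDI and CII are a natural place to ask how far this anisotropy can go. Their sigma models have no perturbative localization corrections [1], so that localization must be driven by vortices [2]. They also admit a weak index $\nu$, a winding number per unit area along a direction $z$, which is generally not an integer [3].

Xiao *et al.* [4] studied three-dimensional (3D) nodal-line models numerically and reported a quasi-localized phase between the metal and the insulator. In this phase $\nu$ changes continuously and the localization length along $z$ diverges, while the lengths along $x$ and $y$ stay finite. Zhao and Shindou [5] proposed a theory of this phase. They mapped the vortex-loop sector of the class AIII sigma model onto a type-II superconductor in a field, and identified the quasi-localized phase with its mixed phase at the mean-field level. A recent renormalization-group study argues for an analogous phase in the U(1) model [6]. In two dimensions, the renormalization-group evidence of Ref. [7] disappeared when the flow of the topological term was included [8]. The same work, however, reports further numerical support for quasilocalization, including in 3D class CII. To our knowledge, no controlled calculation has decided the 3D question.

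In this paper, we work directly with the microscopic Hamiltonian, where flux lines, their density and their free energy have exact definitions. No replicas or saddle points are used. The analogy with a superconductor survives, but its mixed phase turns out to conduct transversally.

- In the lattice model of Refs. [4,5], a non-integer index excludes exponential, and even stretched-exponential, decay of the mean transverse conductance (Theorem 1).
- A window of non-integer index persists when the chains along $z$ are coupled arbitrarily weakly (Proposition 1).
- In the continuum model of Ref. [5], the transverse conductivity is exactly proportional to $\nu$ at every disorder strength (Theorem 2).

The first result is a filling constraint in the spirit of Lieb, Schultz and Mattis [9]. It assumes nothing about localization along $z$.

Section II defines the model. Section III establishes three properties of its flux lines, and Section IV combines them to exclude quasilocalization. Section V treats the continuum model, and Section VI states the scope of the results. Two longer proofs are given in Appendices A and B.

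## II. Lattice model

We consider zero energy and the cubic-lattice Hamiltonian $H=h\sigma_++h^\dagger\sigma_-$, with

$$
(h\psi)_r=V_r\psi_r+\sum_{\mu=x,y}(\psi_{r+\hat\mu}+\psi_{r-\hat\mu})+t_+e^{g}\psi_{r-\hat z}+t_-e^{-g}\psi_{r+\hat z}. \tag{1}
$$

The transverse hopping is the unit of energy, and $t_\pm$ and $g$ are real. The $V_r$ are independent, identically distributed $n\times n$ matrices. They have a density on the complex, real or quaternion-real matrices, for class AIII, BDI or CII, respectively. For $n=1$ this is the model of Refs. [4,5], with $t_\pm e^{\pm g}=t'_\parallel\pm t_\parallel$. A phase occupies an open set of parameters, and hence an interval of $g$.

We assume that $\|V\|$ has finite moments of all orders, and that for some constant $v$

$$
\operatorname{Var}\ln|f(V)|\le v \tag{2}
$$

for every polynomial $f\not\equiv0$ of degree at most $n$ in the entries of $V$. For $n=1$, this holds if $\operatorname{Prob}(|V-s|<\delta)\le C\delta$ uniformly in $s$, which covers the distributions of Refs. [4,5]. For general $n$ it holds for Gaussian and all other log-concave distributions, by the Carbery–Wright inequality $\operatorname{Prob}(|f|\le\delta\|f\|_2)\le Cn\delta^{1/n}$ [10].

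Brackets denote the disorder average. We fix a bounded interval $I$ of $g$ and take $L$ large. Constants $C,c>0$ may depend on the model and on $I$, but not on the system size.

A *column* is a closed line of $L$ sites along $z$. A *bar* is a periodic array of $A=W_1\times W_2$ columns. A gauge transformation shows that the determinant of a bar depends on complex $g$ only through $Z=e^{Lg}$:

$$
\det h=\text{const}\times Z^{N_0}\prod_j(Z-Z_j),
$$

with at most $2nA$ nonzero roots $Z_j$. Its winding number under flux insertion along $z$ is

$$
N(g)=N_0+\#\{j:|Z_j|<e^{Lg}\},\qquad |N|\le nA. \tag{3}
$$

The weak index [4] is $\nu=N/A$. We evaluate it on a $\Lambda\times\Lambda\times L$ bar with

$$
4w\le\Lambda\le L,\qquad w=\lfloor L^{1/8}\rfloor .
$$

This includes both cubes and long wires.

To measure transverse transport, cut the slab $p\le x\le q$ out of a periodic $L^3$ cube and attach ideal leads to its faces. If $P_x$ projects onto layer $x$, the Green's function and the Landauer conductance, in units of $e^2/h$, are

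$$
G^{[p,q]}=\big(iP_p+iP_q-H_{[p,q]}\big)^{-1},
$$

$$
\mathcal T=4\|G^{[p,q]}(q,p)\|_{\rm HS}^2=4\|G^{[p,q]}(p,q)\|_{\rm HS}^2 . \tag{4}
$$

Here HS denotes the Hilbert–Schmidt norm. Slabs normal to $y$ are treated alike and have the same statistics. We write $\mathcal T_d$ for a slab of $d$ layers.

Fix any exponent $u\ge3$. The transverse localization length $\xi_\perp(L)$ is the smallest $\xi$ such that

$$
\langle\mathcal T_d\rangle\le L^u e^{-d/\xi}\qquad(2\le d\le L). \tag{5}
$$

We call an interval of $g$ *quasi-localized* if $\xi_\perp(L)$ is bounded in $L$ at each of its points, while the limiting index is continuous and not constant on it.

## III. Flux lines

### A. Free energy and flux quantization

The determinant is a sum over configurations of directed loops, and a configuration with net winding $k$ along $z$ carries the factor $Z^k$. As in the Hatano–Nelson description of flux lines [11], $g$ therefore acts as an applied field and $\nu$ as a flux density. The Gibbs energy is $-R$, where

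$$
R(g)=\int_0^{2\pi}\frac{d\phi}{2\pi}\ln|\det h(g+i\phi/L)|.
$$

By Jensen's formula (compare Ref. [12]), $R$ is convex with slope $LN(g)$. We also need the real-space form of the winding number,

$$
\hat N(g)=\frac1L\operatorname{Tr}(h^{-1}\partial_gh)=N_0+\sum_j\frac{Z}{Z-Z_j}.
$$

The first property is that, for most $g$, a long bar carries a definite integer flux.

**Lemma 1.** *Let $\bar N(g)$ be an integer nearest to $\langle N(g)\rangle$. For every bar,*

$$
\int_{\mathbb R}|\hat N-N|^{3/4}\,dg\le\frac{CA}{L}, \tag{6}
$$

$$
\int_I\langle|N-\bar N|\rangle\,dg\le CA^{3/4}L^{-1/4}. \tag{7}
$$

*Proof.* The contribution of a root to $\hat N-N$ has modulus at most $1/(e^{|s|}-1)$, where $s=Lg-\ln|Z_j|$. The $3/4$ power of this function is integrable in $s$. Subadditivity of $x^{3/4}$ gives Eq. (6).

The determinant is a polynomial of degree at most $n$ in each $V_r$. It does not vanish identically, as one sees by taking all $V_r$ to be large multiples of the identity. The Efron–Stein inequality [13] bounds the variance of a function of independent variables by the sum of its mean one-variable variances. With Eq. (2), it gives $\operatorname{Var}R(g)\le vAL$.

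For $\delta>0$, define $D_\pm=\pm[R(g\pm\delta)-R(g)]/(L\delta)$. Convexity gives

$$
N(g-\delta)\le D_-\le N(g)\le D_+\le N(g+\delta).
$$

Each $D_\pm$ has standard deviation at most $2\delta^{-1}\sqrt{vA/L}$. Hence

$$
\big\langle|N-\langle N\rangle|\big\rangle\le\langle N(g+\delta)-N(g-\delta)\rangle+4\delta^{-1}\sqrt{vA/L}.
$$

The first term integrates to at most $4nA\delta$. Since $N$ is an integer, $|N-\bar N|\le2|N-\langle N\rangle|$. The choice $\delta=(AL)^{-1/4}$ gives Eq. (7). ∎

### B. Locality in a transverse insulator

The second property is that small transverse conductances make the flux a sum of local terms. For an integer $a\ge2$, call a cube *$a$-opaque* if $\|V_r\|\le\sqrt L$ at all sites, and all its slabs normal to $x$ or $y$ satisfy

$$
\mathcal T_d\le L^{-4}\quad(a\le d\le2w+1),\qquad \mathcal T_w\le L^{-40a}. \tag{8}
$$

Let $\mathcal P_a(g)$ be the probability of this event. The *window* of a column is the square of $(2w+1)^2$ columns centered on it.

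**Lemma 2.** *For given $g$, $a$ and $L$, there is a rule that uses only the potentials in the window of a column $j$, declares the column good or bad, and assigns it a number $\rho_j$, such that:*

*(a) all columns of an $a$-opaque cube are good;*

*(b) if all columns of a bar with $2w+3\le W_1,W_2\le L$ are good, then $h$ is invertible and $|\hat N-\sum_j\rho_j|\le L^{-10}$.*

The proof is in Appendix A. Its main step is to exclude eigenvalues so close to zero that they would amplify a tiny transverse coupling. Such eigenvalues are a real concern, because critical chiral chains have them. We show that Eq. (8) itself rules them out.

### C. Cutting and pasting

The third property is an identity for sums of local terms. Introduce $2w$ auxiliary labels $\alpha_1,\dots,\alpha_{2w}$. For each $x\in\mathbb Z_\Lambda$, form the cyclic sequences

$$
C_x^s=(x-w,\dots,x+w-1+s,\ \alpha_1,\dots,\alpha_{2w}),\qquad s=0,1,
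$$

of length $4w+s$. The $\Lambda\times\Lambda$ bar assigns a column of potentials to each pair $(x,y)$. Assign new independent columns to all pairs that contain an auxiliary label. Each product $C_x^s\times C_y^{s'}$ is then a thin bar with independent, identically distributed columns.

**Lemma 3.** *Let $S$ denote the sum of $\rho_j$ over a bar. For every disorder configuration,*

$$
S(\mathbb Z_\Lambda\times\mathbb Z_\Lambda)=\sum_{x,y}\sum_{s,s'}(-1)^{s+s'}S(C_x^s\times C_y^{s'}). \tag{9}
$$

*Proof.* Represent a cyclic sequence by the formal sum $[\,\cdot\,]$ of its strings of $2w+1$ consecutive labels. A string in $C_x^s$ crosses at most one of the two junctions between original and auxiliary labels.

The strings that cross the junction before $x-w$ are the same in $C_x^1$ and $C_x^0$. The strings that cross the other junction are the same in $C_x^1$ and $C_{x+1}^0$. The only string that crosses neither is $(x-w,\dots,x+w)$ in $C_x^1$. Therefore

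$$
\sum_x\big([C_x^1]-[C_x^0]\big)=[\mathbb Z_\Lambda].
$$

A window is specified by one string in each direction, so $S$ is bilinear in these formal sums. This gives Eq. (9). ∎

## IV. Quasilocalization in chiral symmetry classes

In a transverse insulator, Eq. (9) expresses the flux per column as a signed sum of the fluxes of four thin bars. By Lemma 1, each of these is a fixed integer. The following theorem makes the argument quantitative.

**Theorem 1.** *For large $L$ and $4w\le\Lambda\le L$, there is a function $\varepsilon(g)\ge0$ with $\int_I\varepsilon\,dg\le CL^{-1/16}$ such that, for all $g\in I$ and $a\ge2$,*

$$
\operatorname{dist}\big(\langle\nu(g)\rangle,\mathbb Z\big)\le C\,\frac{\Lambda^2}{L^{3/2}}\,\big|\ln\mathcal P_a(g)\big|+\varepsilon(g). \tag{10}
$$

*Proof.* Let $p_{\rm b}$ be the probability that a column is bad. The cube contains at least $L^2/(16w^2)$ disjoint, and hence independent, windows. Lemma 2(a) gives $\mathcal P_a\le(1-p_{\rm b})^{L^2/16w^2}$, so that

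$$
p_{\rm b}\le16w^2L^{-2}|\ln\mathcal P_a|.
$$

Let $\mathcal E$ be the event that all columns of the original bar and of the $4\Lambda^2$ thin bars are good. A union bound gives

$$
\operatorname{Prob}(\mathcal E^c)\le C\Lambda^2w^2p_{\rm b}\le C\Lambda^2L^{-3/2}|\ln\mathcal P_a|. \tag{11}
$$

Label the thin bars by $\beta=(x,y,s,s')$. On $\mathcal E$, Lemmas 2(b) and 3 give

$$
\Big|\hat N-\sum_\beta(-1)^{s+s'}\hat N_\beta\Big|\le5\Lambda^2L^{-10}.
$$

The integer $\bar N_\beta$ depends only on $s$ and $s'$. Define the nonrandom integer

$$
k=\bar N_{11}-\bar N_{10}-\bar N_{01}+\bar N_{00}.
$$

On $\mathcal E$ we then have

$$
|\nu-k|\le Y+\Lambda^{-2}\sum_\beta|N_\beta-\bar N_\beta|+5L^{-10},
$$

$$
Y=\Lambda^{-2}\Big(|\hat N-N|+\sum_\beta|\hat N_\beta-N_\beta|\Big).
$$

Since $\min(1,Y)\le Y^{3/4}$, it follows that

$$
\langle\min(1,|\nu-k|)\rangle\le\operatorname{Prob}(\mathcal E^c)+\langle Y^{3/4}\rangle+\sum_{s,s'}\langle|N_{ss'}-\bar N_{ss'}|\rangle+5L^{-10}. \tag{12}
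$$

By Eq. (6), the second term integrates to at most $C\Lambda^{1/2}w^2/L\le CL^{-1/4}$. By Eq. (7), the third integrates to at most $Cw^{3/2}L^{-1/4}\le CL^{-1/16}$.

Finally, $|\nu|\le n$. The integer $k'\in[-n,n]$ nearest to $k$ therefore obeys $|\nu-k'|\le2n\min(1,|\nu-k|)$. Equations (11) and (12) give Eq. (10), with $\varepsilon$ equal to $2n$ times the last three terms of Eq. (12). ∎

### A. Divergence of the transverse localization length

Fix $\delta>0$, and discard the values of $g$ at which $\varepsilon(g)>\delta/2$. They have measure at most $CL^{-1/16}/\delta$. At every remaining $g$, for large $L$,

$$
\operatorname{dist}(\langle\nu\rangle,\mathbb Z)\ge\delta\quad\Longrightarrow\quad\xi_\perp(L)>c\,\frac{L^{1/16}}{\ln L}. \tag{13}
$$

To see this, suppose that Eq. (5) holds with $\xi=cL^{1/16}/\ln L$, where $40(u+10)c^2<1$. Take $a=\lceil(u+10)\xi\ln L\rceil$. By Markov's inequality, each of the fewer than $L^2$ conditions in Eq. (8) fails with probability at most $L^{-6}$. The condition on $\|V_r\|$ fails with probability at most $L^{-4}$. Thus $1-\mathcal P_a\le2L^{-4}$. But Eq. (10) requires $|\ln\mathcal P_a|\ge\delta L^{-1/2}/(2C)$, a contradiction.

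The same argument with $a=\lceil(\ln L)^{2/\kappa}\rceil$ excludes the bound $\langle\mathcal T_d\rangle\le L^ue^{-d^\kappa}$ for every $\kappa>0$.

Now suppose that $\xi_\perp(L)$ is bounded at every point of an interval. By Eq. (13), $\operatorname{dist}(\langle\nu\rangle,\mathbb Z)$ tends to zero in measure there. Any limit of the monotone functions $\langle\nu(g)\rangle$ is then a staircase with integer plateaus and at most $2n$ jumps. **The model (1) has no quasi-localized interval.**

The transverse leakage is not caused by rare samples. If the index of a wire with $\Lambda\le\sqrt L$ is at least $\delta$ away from the integers, Eq. (10) gives

$$
\mathcal P_a(g)\le e^{-c\delta\sqrt L}\qquad\text{for every }a\ge2, \tag{14}
$$

again outside the discarded set. All but a vanishing fraction of cubes then contain a slab that violates Eq. (8).

### B. Weakly coupled chains

Quasilocalization is most plausible when the transverse hopping is the smallest scale. Take $n=1$, $t_-=0$, $t_+=\gamma$ and $V_r=\gamma U_r$. Let $U$ have a fixed distribution that is invariant under phase rotations, normalized by $\langle\ln|U|\rangle=0$. This includes the class AIII model of Ref. [4]. The relative coupling between chains is $1/\gamma$.

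**Proposition 1.** *There is $c_0>0$, depending only on the distribution of $U$, with the following property. For every sufficiently large $\gamma$ and all $L\ge L_0(\gamma)$, the range $|g|\le\ln\gamma$ contains an interval of length at least $c_0/\ln\gamma$ on which*

$$
\operatorname{dist}(\langle\nu\rangle,\mathbb Z)\ge\frac{c_0}{4\ln^2\gamma}.
$$

The proof is in Appendix B. By Eq. (13), $\xi_\perp>cL^{1/16}/\ln L$ on all but a vanishing part of this interval. An arbitrarily weak coupling thus broadens the critical point of the chains into a window of transverse delocalization, whose width decreases at most logarithmically with the coupling.

## V. Anderson transition in the continuum model

The low-energy model of Ref. [5] is

$$
h=M+t_\perp(\partial_x^2+\partial_y^2)+2t_\parallel\partial_z+V,
$$

with disorder that is uncorrelated along $z$. We take $t_\perp,t_\parallel>0$. In terms of $\tau=-z$, the equation $h\psi=0$ reads

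$$
\partial_\tau\psi=\big[D(\partial_x^2+\partial_y^2)+g+V/2t_\parallel\big]\psi,\qquad D=\frac{t_\perp}{2t_\parallel},\quad g=\frac{M}{2t_\parallel}.
$$

This equation has the statistical tilt symmetry known from elastic lines in random media [14,15]. We show that the symmetry fixes the transverse conductivity.

To regularize the disorder, we place it on the planes $\tau=kb$, where it multiplies $\psi$ by $e^{U_k(x,y)}$. The $U_k$ are independent, identically distributed and uniformly bounded functions on a torus of side $\Lambda$, with a translation-invariant distribution. They may be complex, real or quaternion valued. Their strength, their correlation length and the spacing $b$ are arbitrary.

With a complex transverse gauge field $\alpha=\eta+iq$, the transfer operator over a length $\ell$ is $e^{g\ell}T(\alpha)$, where

$$
T(\alpha)=\prod_{k=\ell/b}^{1}e^{U_k}\,e^{bD[(\partial_x+\alpha)^2+\partial_y^2]} .
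$$

It is of trace class. Let $e^{x_j}$ be the singular values of $e^{g\ell}T(\eta)$, and define the free energy of a sample with ideal leads along $z$,

$$
F(g,\eta)=\frac1{2\ell\Lambda^2}\Big\langle\sum_j\ln(1+e^{2x_j})\Big\rangle .
$$

At $\eta=0$, its derivatives are

$$
\nu=\partial_gF=\frac1{\Lambda^2}\Big\langle\sum_j\frac1{1+e^{-2x_j}}\Big\rangle,\qquad
\sigma_z=2\partial_g^2F=\frac{\ell}{\Lambda^2}\Big\langle\sum_j\frac1{\cosh^2x_j}\Big\rangle . \tag{15}
$$

The first is the weak index, which for $\ell\to\infty$ counts the positive Lyapunov exponents per unit area. The second is the Landauer conductivity along $z$, in units of $e^2/h$.

We define the transverse conductivity by the corresponding stiffness, $\sigma_\perp=2\partial_\eta^2F|_{\eta=0}$. This is the response that measures the conductivity coupling of the sigma model, since the Gade term contributes to it only at second order in the replica number.

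**Theorem 2.** *For every disorder strength and every $\ell$, $\Lambda$ and $b$,*

$$
F(g,\eta)=F(g+D\eta^2,0). \tag{16}
$$

*Consequently,*

$$
\sigma_\perp=\frac{2t_\perp}{t_\parallel}\,\nu=\frac{t_\perp}{t_\parallel}\int_{-\infty}^g\sigma_z(g')\,dg'. \tag{17}
$$

*Proof.* Let $\mathcal S=e^{2bD\eta\partial_x}$, which is a unitary translation. Expanding the square shows that $\eta$ multiplies each free factor of $T$ by $e^{bD(\eta^2+2i\eta q)}\mathcal S$. Moving all translations to the left gives

$$
T(\eta+iq;U)=e^{\ell D(\eta^2+2i\eta q)}\,\mathcal S^{\ell/b}\,T(iq;U'), \tag{18}
$$

where $U'_k(x,y)=U_k(x-2kbD\eta,y)$. The planes are independent, so $U'$ has the same distribution as $U$. A unitary factor does not change singular values, which proves Eq. (16).

Differentiating gives $\sigma_\perp=4D\nu$. The second form in Eq. (17) follows from $\sigma_z=2\partial_g\nu$ and $\nu(-\infty)=0$. ∎

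As a check, consider a clean nodal ring of radius $k_0$, for which $\nu=k_0^2/4\pi$. Each point of the ring is a Dirac cone with velocities $v_\perp=2t_\perp k_0$ and $v_z=2t_\parallel$. Its radial Landauer conductivity is $v_\perp/\pi v_z$ [16]. Summing over the ring gives

$$
\oint\frac{k_0\,d\theta}{2\pi}\cos^2\theta\,\frac{v_\perp}{\pi v_z}=\frac{t_\perp k_0^2}{2\pi t_\parallel},
$$

in agreement with Eq. (17).

### A. Transverse decay rates

Equation (18) also constrains the wave functions directly. Close the sample along $z$ with a flux $\phi$, and repeat it periodically along $x$. Zero-energy solutions of the form $e^{\alpha x}$ times a periodic function occur at the zeros $\alpha_j$ of

$$
\Xi(\alpha)=\det\big[1-e^{g\ell+i\phi}T(\alpha)\big].
$$

This function is entire, with period $2\pi i/\Lambda$. Let $\mathcal N(\eta)$ be the number of zeros per period with $|\operatorname{Re}\alpha_j|<\eta$. In this subsection, brackets include averages over $\phi$ and $q$. Put $\Phi(g,\eta)=\langle\ln|\Xi(\eta+iq)|\rangle$.

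By Jensen's formula in $e^{i\phi}$, the function $\Phi(g,0)$ is convex with slope $\ell\Lambda^2\nu_{\rm w}$. Here $\nu_{\rm w}$ is the mean index in its winding-number form. Choose $\eta=\Lambda/(2D\ell)$, so that $\mathcal S^{\ell/b}=1$. Equation (18) gives

$$
\Phi(g,\pm\eta)=\Phi(g+D\eta^2,0)\ge\Phi(g,0)+D\eta^2\ell\Lambda^2\nu_{\rm w}.
$$

Jensen's formula in $e^{\Lambda\alpha}$ gives

$$
\Phi(g,\eta)+\Phi(g,-\eta)-2\Phi(g,0)=\Lambda\Big\langle\sum_j\big(\eta-|\operatorname{Re}\alpha_j|\big)_+\Big\rangle\le\Lambda\eta\langle\mathcal N(\eta)\rangle .
$$

Combining the two, we obtain

$$
\frac{\langle\mathcal N(\eta)\rangle}{\ell\Lambda}\ge\frac{t_\perp}{t_\parallel}\,\nu_{\rm w}\,\eta . \tag{19}
$$

The rate $\eta$ depends only on the aspect ratio. It can be chosen arbitrarily small and held fixed as the sample grows. A positive index thus implies a finite density, per unit cross section, of modes that decay along $x$ more slowly than any prescribed exponential.

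### B. Anisotropy near the transition

By Eq. (17), $\sigma_\perp$ becomes positive as soon as $\nu$ does. There is no second threshold at which transverse conduction sets in. If $\nu\propto(g-g_c)^\zeta$ near the transition, then

$$
\frac{\sigma_\perp}{\sigma_z}=\frac{t_\perp}{t_\parallel}\,\frac{g-g_c}{\zeta}. \tag{20}
$$

The metal therefore becomes infinitely anisotropic at $g_c$. Close to this point, a finite cube can have $L\sigma_\perp\ll1\lesssim L\sigma_z$ and look quasi-localized. We suggest this as the origin of the window seen numerically, although we have not tested the suggestion against data.

## VI. Summary

We have shown that the mixed phase of the 3D nodal-line model is not exponentially localized across the topological direction. On the lattice, a non-integer weak index forces the decay length of the mean transverse conductance to diverge as a power of the system size, in all three chiral classes. In the continuum, the transverse conductivity equals $2(t_\perp/t_\parallel)\nu$, and there is no gap in the transverse decay rates. In that model the two transitions proposed in Ref. [5] are replaced by a single onset of conduction.

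In the proof of Theorem 1, independence of the disorder along $z$ enters only through the variance bound in Lemma 1. That bound fails for columnar disorder, which is the setting in which flux lines are known to form a Bose glass with a transverse Meissner effect [17].

The results have three limitations. First, the lattice theorem allows a small exceptional set of $g$, so it says nothing about isolated critical points. Second, it concerns slab conductances. It neither bounds the smallest transverse Lyapunov exponent computed in Ref. [4] nor proves Ohm's law, and the exponent $1/16$ is not expected to be optimal. Third, the stronger statements (17) and (19) rely on the tilt symmetry of the continuum model.

## Appendix A: Locality from small slab conductances

We prove Lemma 2. The first part is a finite, dimension-independent analog of the theorem that uniform singular-value gaps imply a dominated splitting [18]. It is also related to the avalanche principle [19].

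Assume that the cube is $a$-opaque. Let $H_x$ be the Hamiltonian within layer $x$, and put $K=1+\max_x\|H_x\|\le2\sqrt L$. Adjacent layers are coupled by the unitary matrix $\sigma_x$.

The inverse in Eq. (4) exists. Indeed, a null vector must vanish on the faces, and then everywhere by the layer recursion. We also have the identities

$$
G^\dagger-G=2iG^\dagger(P_p+P_q)G=2iG(P_p+P_q)G^\dagger .
$$

For a face $e\in\{p,q\}$ and any projector $\Pi$, they imply

$$
\|P_eG\Pi\|^2,\ \|\Pi GP_e\|^2\le\|\Pi G\Pi\|. \tag{A1}
$$

### 1. Bound on the local Green's function

Let $\Pi=P_m+P_{m+1}$, and define

$$
X_{ij}=\Pi\,G^{[m-i,\,m+1+j]}\,\Pi,\qquad i,j\ge0,\quad i+j\le2w-1.
$$

Let $B$ be the maximum of $\|X_{ij}\|$ over $m,i,j$. We claim that

$$
B\le L^{2a}. \tag{A2}
$$

First suppose $i\le a$. Let $\psi=Gf$, with $f$ a unit vector in the range of $\Pi$. By Eq. (A1), $\psi$ has norm at most $\|X_{ij}\|^{1/2}$ on the left face. The layer recursion then gives

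$$
\|\psi_m\|\le K^i\|X_{ij}\|^{1/2},\qquad\|\psi_{m+1}\|\le K^{i+1}\|X_{ij}\|^{1/2}+1.
$$

Thus $\|X_{ij}\|\le2K^{a+1}\|X_{ij}\|^{1/2}+1$. The case $j\le a$ is symmetric, so

$$
\|X_{ij}\|\le9K^{2a+2}\le L^{2a}/6\qquad\text{if }\min(i,j)\le a. \tag{A3}
$$

Next take $i,j\ge a$ with $i+j\le2w-3$, and write $[p,q]=[m-i,m+1+j]$. For $s,s'\in\{0,1\}$, let $G_{ss'}$ be the restriction of $G^{[p-s,\,q+s']}$ to $[p,q]$. Eliminating the extra left layer gives

$$
G_{0s'}^{-1}-G_{1s'}^{-1}=\Sigma_p\equiv P_p\big[i+\sigma_x(i-H_{p-1})^{-1}\sigma_x\big]P_p,\qquad\|\Sigma_p\|\le2.
$$

The right face gives an analogous $\Sigma_q$. Using the resolvent identity twice, we find

$$
G_{11}-G_{10}-G_{01}+G_{00}=G_{11}\Sigma_qG_{10}\Sigma_pG_{01}+G_{10}\Sigma_pG_{00}\Sigma_qG_{01}. \tag{A4}
$$

Multiply by $\Pi$ on both sides. In each product, the middle Green's function crosses the whole slab, and the outer two connect $\Pi$ to layer $p$ or $q$.

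When such a layer is adjacent to a face, the equation on that face lets us replace it by the face at the cost of a factor $K$. This happens twice in each product. After the replacement, the middle factor is at most $L^{-2}$ by Eq. (8), and each outer factor is at most $\sqrt B$ by Eq. (A1). Hence

$$
\|X_{i+1,j+1}-X_{i+1,j}-X_{i,j+1}+X_{ij}\|\le8K^2L^{-2}B\le32B/L .
$$

The essential point is that this bound is linear in $B$. For $i,j>a$, the matrix $X_{ij}$ equals $X_{ia}+X_{aj}-X_{aa}$ plus at most $w^2$ such differences. With Eq. (A3), this gives

$$
B\le L^{2a}/2+32L^{-3/4}B,
$$

which proves Eq. (A2).

### 2. Decay in the cube

Take $[p,q]=[m-w,m+w]$, and let $\psi_x=G^{[p,q]}(x,m)$. Restricting the equation for $\psi$ to $[m+1,q]$ gives

$$
\psi_q=G^{[m+1,q]}(q,m+1)\,(\sigma_x\psi_m+i\psi_{m+1}).
$$

Equations (8) and (A2) imply $\|\psi_q\|\le2L^{-18a}$. The same bound holds for $\psi_p$.

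For $m<x<q$, comparison with the slab $[p,x]$ gives

$$
\psi_x=\big[1+iG^{[p,q]}(x,x)+G^{[p,q]}(x,x+1)\sigma_x\big]\,G^{[p,x]}(x,m).
$$

Its norm is at most $(1+2B)\sqrt B$. The case $p<x<m$ is symmetric, so $\|\psi_x\|\le3L^{3a}$ throughout the slab.

Extend the slab Green's functions by zero, and define on the cube

$$
Q=-\sum_mG^{[m-w,m+w]}P_m .
$$

This operator has range $w$ along $x$, and $\|Q\|\le3(2w+1)L^{3a}$. The error $HQ-1$ contains only the face values $\psi_p$ and $\psi_q$, so

$$
\|HQ-1\|\le8L^{1-18a}\le L^{-17a}.
$$

It follows that

$$
\|H^{-1}\|\le L^{4a},\qquad\|H^{-1}-Q\|\le L^{-13a}. \tag{A5}
$$

The same argument approximates $H^{-1}$ by an operator of range $w$ along $y$.

### 3. Good columns

Let $E_j$ project onto column $j$. Call $j$ good if there is an operator $Q_j=Q_jE_j$, with values supported in the window of $j$, such that

$$
\|Q_j\|\le L^{4a},\qquad\|hQ_j-E_j\|\le L^{-12a}. \tag{A6}
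$$

This condition involves only the potentials in the window. It has the same form in every bar with sides at least $2w+3$.

For a good column, choose the solution of Eq. (A6) with the least Hilbert–Schmidt norm, which is unique by convexity. Set

$$
\rho_j=L^{-1}\operatorname{Tr}(Q_j\,\partial_gh).
$$

For a bad column, set $\rho_j=0$.

In an opaque cube, $h^{-1}$ is a block of $H^{-1}$. By Eq. (A5) and its counterpart along $y$, the part of $h^{-1}E_j$ outside the window has norm at most $2L^{-13a}$. Since $\|h\|\le L$, the part inside the window satisfies Eq. (A6). This proves (a).

Now consider any bar with at most $L^2$ columns, all of them good. The operator $\tilde Q=\sum_jQ_j$ obeys

$$
\|\tilde Q\|\le L^{4a+1},\qquad\|h\tilde Q-1\|\le L^{1-12a}.
$$

Hence $h$ is invertible and $\|h^{-1}-\tilde Q\|\le2L^{2-8a}$. Taking the trace over at most $nL^3$ states gives

$$
\Big|\hat N-\sum_j\rho_j\Big|\le CL^{4-8a}\le L^{-10}.
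$$

This proves (b). ∎

## Appendix B: Mixed phase of weakly coupled chains

We prove Proposition 1. Put

$$
\lambda=\ln\gamma,\qquad f(g)=\frac{\langle R(g)\rangle}{\Lambda^2L}-\lambda .
$$

Since $t_-=0$, the slope $f'=\langle\nu\rangle$ lies in $[0,1]$.

*Upper bounds.* Hadamard's inequality, applied to the rows of $h/\gamma$, gives

$$
f(g)\le\tfrac12\big\langle\ln(|U|^2+4\gamma^{-2}+e^{2g})\big\rangle .
$$

The variable $\ln|U|$ has zero mean and finite variance. Therefore

$$
f(-\lambda)\le o(1/\lambda),\qquad f(\lambda)\le\lambda+o(1/\lambda). \tag{B1}
$$

For the first bound, split the average at $|U|=\gamma^{-1/2}$. For the second, use $\ln(1+x)\le x$.

*Lower bound at $g=0$.* The determinant is affine in each $U_r$, and the phase average of $\ln|c_1+c_2U_r|$ is $\max(\ln|c_1|,\ln|c_2U_r|)$. By induction, the average of $\ln|\det(h/\gamma)|$ over all phases is at least the logarithm of the modulus of any one monomial. Thus, for any set $\mathcal C$ of sites chosen from the moduli $|U_r|$,

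$$
\Lambda^2Lf(0)\ge\Big\langle\ln|\det J_{\mathcal C}|-\sum_{r\in\mathcal C}\ln|U_r|\Big\rangle . \tag{B2}
$$

Here $J_{\mathcal C}$ is the hopping part of $h/\gamma$ restricted to $\mathcal C$, and the flux average is understood.

Select at least $\Lambda^2/7$ mutually nonadjacent ladders, each made of two neighboring columns. Divide the $z$ direction into $\lfloor L/l\rfloor$ blocks of $l\ge2$ layers. In each ladder, draw one closed path along $z$ as follows:

- On the last $l-1$ layers of a block, follow the leg with the smaller sum of $\ln|U_r|$.
- On the first layer of the block, cross the rung if a change of leg is needed.
- On leftover layers, stay on the current leg.

Let $\mathcal C$ be the union of these paths. The hopping along $z$ is unidirectional, so the paths form the only cycle cover of $\mathcal C$. Each crossing contributes $-\lambda$ to $\ln|\det J_{\mathcal C}|$, and each step along $z$ contributes zero.

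The sites on first and leftover layers play no part in the choice of legs, so their contribution to Eq. (B2) has zero mean. By the central limit theorem, choosing the better leg gains at least $c_*\sqrt l$ per block on average, for large $l$ and some $c_*>0$. With $l=\lceil(2\lambda/c_*)^2\rceil$, we obtain

$$
f(0)\ge\frac{\lfloor L/l\rfloor}{7L}\big(c_*\sqrt l-\lambda\big)\ge\frac{2c_0}{\lambda}. \tag{B3}
$$

*Conclusion.* Equations (B1) and (B3) imply, for large $\gamma$,

$$
\int_{-\lambda}^0\langle\nu\rangle\,dg\ge\frac{c_0}\lambda,\qquad\int_0^\lambda\big(1-\langle\nu\rangle\big)\,dg\ge\frac{c_0}\lambda .
$$

If $\langle\nu(0)\rangle\le1/2$, the first integrand equals $\operatorname{dist}(\langle\nu\rangle,\mathbb Z)$. Otherwise the second one does. In either case,

$$
\int_{-\lambda}^{\lambda}\operatorname{dist}(\langle\nu\rangle,\mathbb Z)\,dg\ge\frac{c_0}{\lambda}.
$$

The points where the distance is below $c_0/4\lambda^2$ contribute at most half of the right-hand side. The distance never exceeds $1/2$, so the other points have measure at least $c_0/\lambda$. They form an interval because $\langle\nu\rangle$ is monotone. ∎

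## References

[1] R. Gade and F. Wegner, Nucl. Phys. B **360**, 213 (1991); R. Gade, Nucl. Phys. B **398**, 499 (1993).

[2] E. J. König, P. M. Ostrovsky, I. V. Protopopov, and A. D. Mirlin, Phys. Rev. B **85**, 195130 (2012).

[3] J. Claes and T. L. Hughes, Phys. Rev. B **101**, 224201 (2020).

[4] Z. Xiao, K. Kawabata, X. Luo, T. Ohtsuki, and R. Shindou, Phys. Rev. Lett. **131**, 056301 (2023), arXiv:2211.09999.

[5] P. Zhao and R. Shindou, Phys. Rev. B **112**, 174203 (2025), arXiv:2506.21050.

[6] R. Shindou, P. Zhao, and X. Fang, arXiv:2603.09422.

[7] P. Zhao, Z. Xiao, Y. Zhang, and R. Shindou, Phys. Rev. Lett. **133**, 226601 (2024), arXiv:2402.02310.

[8] *Numerical and theoretical studies of the Anderson transition in the chiral symmetry classes with weak topology*, arXiv:2509.16555.

[9] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961); M. Oshikawa, Phys. Rev. Lett. **84**, 1535 (2000).

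[10] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).

[11] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[12] L. Molinari, J. Phys. A **36**, 4081 (2003).

[13] B. Efron and C. Stein, Ann. Stat. **9**, 586 (1981); J. M. Steele, Ann. Stat. **14**, 753 (1986).

[14] U. Schulz, J. Villain, E. Brézin, and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[15] T. Hwa and D. S. Fisher, Phys. Rev. B **49**, 3136 (1994).

[16] J. Tworzydło, B. Trauzettel, M. Titov, A. Rycerz, and C. W. J. Beenakker, Phys. Rev. Lett. **96**, 246802 (2006).

[17] D. R. Nelson and V. M. Vinokur, Phys. Rev. B **48**, 13060 (1993).

[18] J. Bochi and N. Gourmelon, Math. Z. **263**, 221 (2009).

[19] M. Goldstein and W. Schlag, Ann. Math. **154**, 155 (2001).
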